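\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Higher Gaussian maps of general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $k$th Gaussian map of a general curve becomes surjective in genus $k^2+O(k)$, and that in each genus at most eight of these maps can fail to have maximal rank.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$ with canonical bundle $K$. A section of $K\boxtimes K$ that vanishes to order $k$ along the diagonal of $C\times C$ has a leading term in $\HH^0(C,K^{k+2})$. Taking symmetric sections when $k$ is even and skew-symmetric sections when $k$ is odd, one obtains the \emph{$k$th Gaussian map}~\cite{wahl92}
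$$\mu_k:I_k\longrightarrow\HH^0(C,K^{k+2}),$$
whose kernel is $I_{k+2}$. The map $\mu_0$ is multiplication of differentials. The map $\mu_1$ is the Wahl map, whose surjectivity prevents $C$ from lying on a K3 surface~\cite{wahl87,bm87}. The map $\mu_2$ is induced by the second fundamental form of the Torelli map~\cite{cpt01}.

Our aim is to find the ranks of these maps when $C$ is general. If they all had maximal rank, then counting dimensions shows that $\mu_k$, for $k\geq 1$, would be surjective precisely when $g\geq k^2+5k+4$. We prove this prediction up to an error that is linear in $k$.

\begin{thm}
\label{main}
Let $C$ be a general curve of genus $g\geq 2$ and let $k\geq 1$.
\begin{enumerate}
\item If $g\geq k^2+15k+28$ then $\mu_k$ is surjective.
\item If $g\leq k^2-k$ then $\mu_k$ is injective.
\end{enumerate}
In particular, for each $g$ the map $\mu_k$ has maximal rank for all but at most eight values of $k$.
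\end{thm}

The second part, applied to $k-2$, shows that the source of $\mu_k$ is zero when $k\geq 4$ and $g\leq(k-2)(k-3)$. So the leading term $k^2$ in the first part is optimal. We do not determine the exact genus at which $\mu_k$ becomes surjective.

For $k=0$ the rank is given by Max Noether's theorem. Ciliberto, Harris, and Miranda~\cite{chm88} used graph curves to prove that $\mu_1$ is surjective for $g=10$ and $g\geq 12$, and Voisin~\cite{voisin92} found a different approach. Colombo and Frediani~\cite{cf10} proved that $\mu_2$ is surjective in large genus using K3 surfaces. Calabri, Ciliberto, and Miranda~\cite{ccm11} then used binary curves to show that $\mu_2$ has maximal rank in every genus. For arbitrary $k$, the best result known to us is due to R\'{\i}os Ortiz~\cite{rios24}, who proved surjectivity for $g>4(k+2)^2+2$, again using K3 surfaces. Theorem~\ref{main} improves on the known bounds for every $k\geq 3$.

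As in~\cite{ccm11}, we first degenerate to a binary curve. We then let its nodes collide, arriving at a problem about flows on a graph in the spirit of~\cite{chm88}. Our elimination of the rows of a tensor one at a time is a form of Hirschowitz's Horace method~\cite{hirschowitz85}.

Section~2 describes the conditions satisfied by limits of sections that vanish along the diagonal. Section~3 proves injectivity (Theorem~\ref{inj}) and Section~4 proves surjectivity (Theorem~\ref{surj}).

\section{Gaussian maps and binary curves}

We begin by reducing Theorem~\ref{main} to linear algebra.

\subsection{Gaussian maps}

Let $\Delta\subset C\times C$ be the diagonal and put
$$R_k:=\HH^0(C\times C,(K\boxtimes K)(-k\Delta))\subset\HH^0(K)\otimes\HH^0(K).$$
For $\epsilon=\pm1$ let $R_k^{\epsilon}$ be the $\epsilon$-eigenspace for the exchange of factors, and let $I_k:=R_k^{\epsilon}$ with $\epsilon=(-1)^k$. Restriction to $\Delta$ defines $\mu_k$ on $I_k$. A nonzero symmetric section vanishes to even order along $\Delta$, and a skew-symmetric one to odd order, so $\ker\mu_k=I_{k+2}$.

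Fix $m\geq 3$, which will be $k+2$. Put $\delta:=1$ if $m$ is even and $\delta:=0$ if $m$ is odd, and let
$$c:=\sum_{\substack{0\leq j\leq m-2\\ j\equiv m\ (2)}}(2j+3)=\binom{m-1}{2}+2(m-1)+\delta.$$
Since $h^0(K^{j+2})=(2j+3)(g-1)$, the codimension of $I_m$ in $\mathrm{Sym}^2\HH^0(K)$ or $\Lambda^2\HH^0(K)$ satisfies
\begin{equation}
\label{codim}
\mathrm{codim}\,I_m\leq(g-1)c,
\end{equation}
with equality if and only if $\mu_{m-2},\mu_{m-4},\ldots$ are all surjective.

\subsection{Binary curves}

Let $\N$ be a set with $g+1$ elements and let $x,y:\N\rightarrow\C$ be injective. Gluing the point $x_\nu$ on one copy of $\PP^1$ to the point $y_\nu$ on another, for all $\nu\in\N$, gives a stable curve $C_0$ of genus $g$. The sections of its dualizing sheaf are
$$\sum_\nu\frac{a_\nu\,dx}{x-x_\nu}\quad\mbox{on the first line},\qquad-\sum_\nu\frac{a_\nu\,dy}{y-y_\nu}\quad\mbox{on the second},$$
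where $a$ lies in $V:=\{a\in\C^{\N}\mid\sum a_\nu=0\}$. We regard the $a_\nu$ as elements of $W:=V^*$. Let $W^{\epsilon}$ be $\mathrm{Sym}^2W$ if $\epsilon=1$ and $\Lambda^2W$ if $\epsilon=-1$, with the product written as juxtaposition in both cases. It is dual to the $\epsilon$-eigenspace of $V\otimes V$.

Multiply the differential on the first line by $(x-x_\nu)/dx$ and expand at $x_\nu$. Its first $s$ Taylor coefficients span the subspace
$$F_s^\nu:=\C a_\nu+\Big\{\sum_{\eta\neq\nu}f(x_\eta)a_\eta\;\Big|\;f\mbox{ a polynomial of degree}<s\mbox{ in }\tfrac{1}{x-x_\nu}\Big\}$$
of $W$. Define $G_s^\nu$ in the same way using the second line, and put
$$Z(x,y):=\sum_{\nu\in\N}\ \sum_{\substack{s,t\geq1\\ s+t=m+1}}(F_s^\nu+G_s^\nu)(F_t^\nu+G_t^\nu)\subset W^{\epsilon}.$$

\begin{lemma}
\label{limit}
For a general curve of genus $g$, the codimension of $R_m^{\epsilon}$ in $R_0^{\epsilon}$ is at least $\dim Z(x,y)$.
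\end{lemma}

\begin{proof}
Choose a smoothing $C_\lambda$ of $C_0$ over a curve, with local equation $\alpha\beta=\lambda$ at each node. For small $\lambda\neq0$ the spaces $R_m^{\epsilon}(C_\lambda)$ form a subbundle of the tensor square of the Hodge bundle, and it extends to a subbundle across $\lambda=0$. By semicontinuity, it suffices to show that $Z(x,y)$ annihilates the value at $0$ of any local section $B$ of this subbundle.

Near a point $(\nu,\nu)$ the fibre square of the family is the quadric cone $\alpha\beta=\alpha'\beta'$, and
$$B=f\,\frac{d\alpha}{\alpha}\otimes\frac{d\alpha'}{\alpha'}$$
with $f$ holomorphic. The function $f$ vanishes to order at least $m$ at the general point of the plane $\alpha=\alpha'$, $\beta=\beta'$. This plane is invariant under scaling, so the same holds for each homogeneous component of $f$. A nonzero component of degree $d$ thus cuts out a curve of bidegree $(d,d)$ on the quadric surface that contains a line with multiplicity at least $m$. Hence $d\geq m$.

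It follows that $f$ has multiplicity at least $m$ at the origin of each of the four planes in the fibre $\lambda=0$. This is the vanishing of $B(0)$ on $F_s^\nu F_t^\nu$, $F_s^\nu G_t^\nu$, $G_s^\nu F_t^\nu$, and $G_s^\nu G_t^\nu$ for $s+t=m+1$.
\end{proof}

\subsection{Collisions of the nodes}

By a \emph{tree} we mean a rooted tree with set of leaves $\N$, in which every internal vertex has two children. For a vertex $u$ let $u=u_0,u_1,u_2,\ldots$ be its successive ancestors, and let $a_u$ be the sum of the $a_\nu$ over the leaves descending from $u$. The \emph{comb} with \emph{teeth} $t_1,\ldots,t_n$, which may be leaves or subtrees, is the tree whose root has as children $t_1$ and the comb with teeth $t_2,\ldots,t_n$. A comb with one tooth is that tooth. We write $H_i:=a_{t_1}+\cdots+a_{t_i}$ for the partial sums of a comb.

A family $x(\tau)$, polynomial in $\tau$, \emph{follows} a tree if $x_\nu-x_\eta$ has order $\rho(u)$ at $\tau=0$, where $u$ is the nearest common ancestor of $\nu$ and $\eta$. Here $\rho$ is a positive function on the internal vertices with $\rho(u)>m\rho(u_1)$. Such families exist: take $\rho(u)=(m+1)^{\mathrm{depth}(u)}$, and let $x_\nu$ be the sum of $\tau^{\rho(u)}$ over those $u$ from whose first child $\nu$ descends. If some leaves are deleted, the remaining points follow the induced tree.

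Write $\overline{F}{}_s^\nu$ for the limit of $F_s^\nu$ in the Grassmannian as $\tau\rightarrow0$.

\begin{lemma}
\label{tree}
Suppose that $x(\tau)$ follows a tree. The following statements hold whenever the ancestors involved exist.
\begin{enumerate}
\item For a leaf $\nu$ and $0\leq j\leq m-1$ we have $a_{\nu_j}\in\overline{F}{}_{j+1}^\nu$.
\item If two leaves $z,z'$ have the same parent $u$, and $\epsilon=(-1)^m$, then $a_u(a_{u_{m-1}}-a_{u_{m-2}})$ is a limit of elements of $a_zF_m^z+a_{z'}F_m^{z'}$.
\item If the tree is a comb with more than $i$ teeth, of which the first $i$ are leaves, then $H_i\in\overline{F}{}_i^\nu$ for each of these leaves $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Sigma_i$ be the set of leaves descending from $\nu_i$ but not from $\nu_{i-1}$, and pick $\eta_i\in\Sigma_i$. For $j\geq1$ consider
$$f(x)=(x_{\eta_j}-x_\nu)\,\frac{\prod_{i<j}(x-x_{\eta_i})}{(x-x_\nu)^j}.$$
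As $\tau\rightarrow0$ it tends to $1$ on $\Sigma_j$, and to $0$ on $\Sigma_i$ for $i>j$. On $\Sigma_i$ with $i<j$, the numerator vanishes to order greater than $m\rho(\nu_i)$ and the denominator to order $j\rho(\nu_i)$, so $f$ again tends to $0$. Thus $a_{\nu_j}-a_{\nu_{j-1}}\in\overline{F}{}_{j+1}^\nu$, and we conclude by induction on $j$.

(2) Define $\Sigma_i$ and $\eta_i$ using the ancestors of $u$, and put $\pi(x)=\prod_{i\leq m-2}(x-x_{\eta_i})$. The element
$$\frac{x_{\eta_{m-1}}-x_z}{\pi(x_z)}\sum_{\nu\in\{z,z'\}}\ \sum_{\eta\neq\nu}\frac{\pi(x_\nu)\pi(x_\eta)}{(x_\eta-x_\nu)^{m-1}}\,a_\nu a_\eta$$
lies in $a_zF_m^z+a_{z'}F_m^{z'}$. Its terms in $a_za_{z'}$ and $a_{z'}a_z$ cancel because $\epsilon=(-1)^m$. Up to factors tending to $1$, the other coefficients are values of the function $f$ from (1), for $j=m-1$ and the tree with $z'$ deleted. This gives the stated limit.

(3) Take the product of $(x-x_\eta)/(x-x_\nu)$ over the first $i$ leaves $\eta\neq\nu$, and divide by its value at some later leaf. The result vanishes at these leaves $\eta$ and tends to $1$ at all later leaves. The corresponding functional tends to $-H_i$.
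\end{proof}

For a comb with $n$ teeth, part (1) says that if $\nu=t_l$ is a leaf then
\begin{equation}
\label{comb}
H_{l-j}\in\overline{F}{}_{j+1}^\nu\quad(l<n,\ j\geq1),\qquad H_{n-1-j}\in\overline{F}{}_{j+1}^\nu\quad(l=n,\ j\geq 0),
\end{equation}
for $j\leq m-1$. Suppose that $t_{r+1},\ldots,t_{r'}$ are leaves, with $r'<n$. We have $H_l^2-H_{l-1}^2=\delta_{\epsilon,1}\,a_{t_l}(2H_{l-1}+a_{t_l})$ and $H_i(H_l-H_{l-1})=H_ia_{t_l}$. Summing over $l$ gives
\begin{equation}
\label{band}
H_iH_{i'}\in H_rW+\sum_\nu a_\nu\overline{F}{}_m^\nu\qquad\mbox{for }r<i\leq i'\leq r'\mbox{ and }i'-i\leq m-1.
\end{equation}

\section{Injectivity}

Here the nodes collide on the first line only, and stay in general position on the second.

\subsection{Eliminating rows}

Put $M:=m-1$. Define the \emph{weight} of a vertex $u$ of a tree to be
$$w(u):=\sum_\nu\max\{M-d(u,\nu),0\},$$
where $\nu$ runs over the leaves descending from $u$ and $d$ is the distance in the tree. A leaf has weight $M$. There are $g$ internal vertices, and if we choose one child of each then the corresponding functionals $a_u$ form a basis of $W$.

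\begin{lemma}
\label{rows}
Suppose that for some tree the chosen children can be listed as $u^1,\ldots,u^g$ with $w(u^i)\geq i$ for all $i$. Then $R_m=0$ for a general curve of genus $g$.
\end{lemma}

\begin{proof}
Let $x(\tau)$ follow the tree, let $y$ be general, and let $\epsilon$ be either sign. By Lemma~\ref{limit} it suffices to show that an $\epsilon$-symmetric tensor $B\in V\otimes V$ annihilated by $\lim Z(x(\tau),y)$ is zero. Let $V_i$ be the common kernel of the $a_{u^j}$ with $j>i$, which has dimension $i$. We show by descending induction that $B\in V_i\otimes V_i$.

Assume this for some $i\geq1$, and write $u=u^i$. Let $\omega\in V_i$ be the contraction of $B$ with $a_u$. By Lemma~\ref{tree}(1), it is annihilated by $G^\nu_{m-d}$ for each leaf $\nu$ descending from $u$ at distance $d\leq M$. So on the second line $\omega$ has no pole at these points $y_\nu$, and vanishes on a divisor $D$ of degree $w(u)$ supported at them.

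There is a partition of $\N$ such that $V_i$ is defined by the vanishing of the sum of residues over each part. Delete the above leaves from each part. Then $\omega$ lies in a space of dimension at most $i$ with a basis of forms
$$\frac{dy}{y-y_\eta}-\frac{dy}{y-y_{\eta_0}},$$
where $\eta_0$ is a fixed element of a part and $\eta$ runs over its other elements. For fixed $y_{\eta_0}$ and varying $y_\eta$, these forms span $\HH^0(K_{\PP^1}|_D)$, because a nonzero combination of the functions $(y_\eta-y_\nu)^{-r}$, $r\geq1$, is not constant in $y_\eta$. Choosing the $y_\eta$ one after another, we see that restriction to $D$ has maximal rank on this space for general $y$. Since $\deg D\geq i$, we get $\omega=0$. By symmetry $B\in V_{i-1}\otimes V_{i-1}$.
\end{proof}

\subsection{The tree}

Assume that $m\geq4$ and put $L:=m-4$. Start by joining two combs, each with $L+1$ leaves as teeth, at a root. Given a tree $\mathcal T$ and $1\leq\ell\leq L$, we \emph{extend it by $\ell$} by joining at a new root
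\begin{itemize}
\item a comb whose teeth are $\ell+1$ leaves,
\item a comb whose teeth are $\ell-1$ leaves followed by $\mathcal T$.
\end{itemize}
This adds $2\ell$ leaves. We extend the starting tree by any collection of distinct values of $\ell$, and at the end we may join one more leaf at a new root. This produces every genus with
$$2L+1\leq g\leq(L+1)(L+2).$$

We claim that before the optional last step, the root $o$ always satisfies
\begin{equation}
\label{two}
\sum_\nu\max\{n-d(o,\nu),0\}\geq2\sum_{d\geq2}\max\{n-d,0\}\qquad\mbox{for all }n\leq M.
\end{equation}
The right side only involves $d\leq L+2$. The starting tree has two leaves at each distance $2,\ldots,L+1$ and two more at distance $L+1$, so it satisfies~(\ref{two}). An extension by $\ell$ has two new leaves at each distance $2,\ldots,\ell+1$ and has the old root at distance $\ell$, so it preserves~(\ref{two}).

\begin{thm}
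\label{inj}
If $m\geq4$ and $2\leq g\leq(m-2)(m-3)$, then $R_m=0$ for a general curve of genus $g$. In particular, $\mu_{m-2}$ is injective.
\end{thm}

\begin{proof}
The spaces $R_m$ decrease with $m$, so we may take $m\geq 4$ minimal subject to the hypothesis. Then $g\geq2L+1$, and one of the above trees has $g+1$ leaves. We choose children of two kinds.

In each comb consisting only of leaves, every internal vertex chooses the subcomb on its later teeth. The root of the starting tree chooses either child, and the optional last root chooses the new leaf. Each child of this first kind is a comb with $j+1$ leaves, $0\leq j\leq L$, and has weight
$$D_j=\sum_{d=1}^j(M-d)+(M-j)=1+\sum_{i=0}^j(L-i+2).$$
Apart from the optional leaf, at most $L-j+2$ of them have $j+1$ leaves, and only one has $L+1$ leaves. List them by increasing $j$. Then those of weight $D_j$ occur in positions at most $D_j$, and there are at most $D_L-1=\binom M2-1$ in total.

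In an extension of $\mathcal T$ by $\ell$, the remaining $\ell$ new vertices choose the child in the direction of $\mathcal T$. These children are at distances $r=0,\ldots,\ell-1$ from the root of $\mathcal T$. By~(\ref{two}), their weights are at least
$$\sum_{d=1}^r(M-d)+2\binom{M-r-1}{2}=\binom M2-1+\binom{L+1-r}{2}.$$
Each $r$ occurs at most $L-r$ times. List these children after those of the first kind, by decreasing $r$. The position of each one is then at most the number just displayed, so Lemma~\ref{rows} applies.
\end{proof}

\section{Surjectivity}

From now on $m\geq3$ and $\epsilon=(-1)^m$. We will find a binary curve with $\dim Z(x,y)\geq(g-1)c$. Most of its nodes will be the vertices of a square grid on a torus, ordered horizontally on the first line and vertically on the second.

\subsection{Flows on a torus}

\begin{lemma}
\label{lattice}
There exist $N\in\{m^2+8m+6,\,m^2+8m+7\}$ and a unit $b\in\Z/N$ such that $S\equiv Tb\pmod N$ has no nonzero integer solution in the square $|S|,|T|\leq m$, and none in the triangle $S,T\geq-2$, $S+T\leq2m$.
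\end{lemma}

\begin{proof}
Let $(p,q)=(m+4,m+4)$, unless $3$ divides $m+4$, in which case let $(p,q)=(m+3,m+5)$. The lattice spanned by $(p,-3)$ and $(-3,q)$ has index $N=pq-9$ in $\Z^2$. As $p$ and $q$ are prime to $3$, each standard basis vector generates the quotient. So the lattice is defined by $S\equiv Tb$ for a unit $b$.

Let $(S,T)=(ip-3j,jq-3i)$ be nonzero. If $i,j\geq1$ then $S+T\geq2m+2$. If exactly one of $i,j$ is positive, then $S\leq-3$ or $T\leq-3$. If $i\leq j\leq0$ then $S\leq i(p-3)\leq-3$, and likewise $T\leq-3$ if $j\leq i\leq0$. Thus $(S,T)$ lies outside the triangle.

If $|j|\geq|i|$ then $|T|\geq q-3>m$, and if $|i|>|j|$ then $|S|\geq p>m$. Thus $(S,T)$ lies outside the square.
\end{proof}

A \emph{flow} is a collection of numbers $h_l,v_l$, for $l\in\Z/N$, such that
$$h_{l+1}-h_l=v_l-v_{l+b}\qquad\mbox{for all }l.$$
We think of $h_l$ and $v_l$ as the currents entering the vertex $l$ from $l-1$ and from $l-b$. Flows form a space of dimension $N+1$, on which $h_l$ and $v_l$ are linear functionals. Any function $\phi$ on $\Z/N$ gives a flow by
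\begin{equation}
\label{stream}
h_l=\phi_{l+b}-\phi_l,\qquad v_l=\phi_l-\phi_{l+1}.
\end{equation}

\begin{lemma}
\label{grid}
The following products, with $l\in\Z/N$, are linearly independent:
\begin{enumerate}
\item[(A)] $h_lv_l$ and $h_lh_{l+1}$, together with $h_l^2$ and $v_l^2$ if $m$ is even, or with $v_lv_{l+b}$ if $m$ is odd,
\item[(B)] $h_lh_{l-s}$ for $2\leq s\leq m-1$,
\item[(C)] $v_lv_{l-tb}$ for $2\leq t\leq m-1$,
\item[(D)] $h_{l-s}v_{l-tb}$ for $s,t\geq0$ and $1\leq s+t\leq m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute~(\ref{stream}) into a linear relation. Say that $\phi_i\phi_{i'}$ has \emph{type} $(S,T)$ if $i'-i=\pm(S-Tb)$. The monomials in $h_lh_{l-s}$ have types $(s,-1)$, $(s,0)$, $(s,1)$. Those in $v_lv_{l-tb}$ have types $(-1,t)$, $(0,t)$, $(1,t)$. Those in $h_{l-s}v_{l-tb}$ have types in $\{s,s+1\}\times\{t,t+1\}$. All these types satisfy $-1\leq S,T\leq m-1$ and $S+T\leq m$. By Lemma~\ref{lattice}, a monomial determines its type in this range up to sign, and the $N$ monomials of a given nonzero type are distinct and nonzero.

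For $s\geq2$, each monomial of type $(s,-1)$ occurs in just one of our products, so (B) does not appear in the relation. The types $(-1,t)$ exclude (C) in the same way. The types $(s+1,t+1)$ then exclude (D), by descending induction on $s+t$. If $m$ is even, the types $(1,-1)$, $(1,1)$, $(0,1)$, $(1,0)$ exclude in turn $h_lh_{l+1}$, $h_lv_l$, $h_l^2$, $v_l^2$.

If $m$ is odd, the coefficients of $\phi_l\phi_{l+1+b}$ and $\phi_{l+1}\phi_{l+b}$ show that the relation has the form $\sum_l\alpha_l\theta_l=0$, where
$$\theta_l=h_lh_{l+1}-v_lv_{l+b}-2h_lv_l.$$
Under~(\ref{stream}), $\theta_l$ becomes
$$-(\phi_l\phi_{l+1}+\phi_{l+1}\phi_{l+1+b}+\phi_{l+1+b}\phi_{l+b}+\phi_{l+b}\phi_l).$$
The coefficient of $\phi_l\phi_{l+1}$ gives $\alpha_l=\alpha_{l-b}$, so the $\alpha_l$ are all equal. Evaluating the original relation on the two constant flows $(h,v)=(1,0)$ and $(0,1)$ shows that they vanish.
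\end{proof}

\begin{lemma}
\label{avoid}
The functionals $h_{jb-s}$ with $j\geq1$, $s\geq0$, and $j+s\leq m-3$ are linearly independent on the space of flows satisfying
\begin{equation}
\label{forbidden}
h_1=0,\qquad v_{tb}=0\quad\mbox{for }3-m\leq t\leq m.
\end{equation}
\end{lemma}

\begin{proof}
Given $(j,s)$, let $\phi$ be the indicator function of $\{(j+1)b+i\mid-s\leq i\leq1\}$. The nonzero horizontal currents of its flow are $h_{jb+i}=1$ and $h_{(j+1)b+i}=-1$ for these $i$. The nonzero vertical currents are $v_{(j+1)b+1}$ and $v_{(j+1)b-s-1}$.

For $3-m\leq t\leq m$, the pairs $(-1,j+1-t)$ and $(s+1,j+1-t)$ lie in the square or the triangle of Lemma~\ref{lattice}. The pairs $(1-i,j)$ and $(1-i,j+1)$ lie in the square. Hence this flow satisfies~(\ref{forbidden}). Order the pairs $(j,s)$ by decreasing $j$ and then by increasing $s$. Using the square once more, the matrix of our functionals on these flows is triangular with ones on the diagonal.
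\end{proof}

\subsection{Collisions on the first line}

Assume that $g\geq N+3m-5$. Let $\N$ consist of $N+1$ \emph{main} nodes $*,1,\ldots,N$ and $g-N$ \emph{auxiliary} nodes. The auxiliary nodes are $m-2$ \emph{pairs} $z_j,z_j'$, for $0\leq j\leq m-3$, and at least $m-1$ \emph{single} nodes.

Let $x(\tau)$ follow the comb whose teeth are the single nodes, then the pairs (each a subtree with two leaves), and then $*,1,\ldots,N$. Let $H_i$ be its partial sums and let $P$ be the number of auxiliary teeth. Let $A\subset W$ be the span of the $a_\nu$ with $\nu$ auxiliary. It has the basis $H_1,\ldots,H_P,a_{z_0},\ldots,a_{z_{m-3}}$.

For fixed $y$, put $Z_1(y):=\lim Z(x(\tau),y)$. By Lemma~\ref{tree} it contains
\begin{enumerate}
\item[(i)] $a_{\nu_j}G^\nu_{m-j}$, for all $\nu$ and $0\leq j\leq m-1$ such that $a_{\nu_j}\in A$,
\item[(ii)] $H_iG^\nu_{m+1-i}$, where $\nu$ is the $l$th tooth and $l<i\leq m-1$,
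\item[(iii)] $H_{l-m+1}(H_l-H_{l-1})$, where the $l$th tooth is a pair.
\end{enumerate}
For (iii) we use Lemma~\ref{tree}(2), together with the fact that $H_{l-m+2}(H_l-H_{l-1})$ is in the span of (i).

\begin{lemma}
\label{aux}
For every $y$, the span of (i), (ii), and (iii) has dimension at least $(g-N)c+\binom m3$.
\end{lemma}

\begin{proof}
The span lies in $AW$. We count its intersection with $AA$ and its image in $AW/AA=A\otimes(W/A)$.

If the $l$th tooth is a single node $\nu$, the intersection contains $a_\nu^2$ and $a_\nu H_{l-j}$ for $1\leq j\leq\min\{m-1,l-1\}$. If it is a pair $z,z'$, the intersection contains $a_z^2$, $a_za_{z'}$, $a_{z'}^2$, the element (iii), and $a_zH_{l-j}$, $a_{z'}H_{l-j}$ for $1\leq j\leq m-2$. We omit the squares if $m$ is odd. The elements belonging to one tooth are independent modulo products involving only earlier teeth. Altogether this gives
$$(g-N)(m-1+\delta)-\binom m2$$
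independent elements.

Now let $\gamma_t^\nu$, $t\geq0$, be the Taylor coefficients defining the spaces $G^\nu_s$, so that $\gamma_0^\nu=\pm a_\nu$. If $\nu$ is auxiliary and $1\leq t\leq m-1$, then (i) and (ii) multiply $\gamma_t^\nu$ by a subspace of $A$ of dimension $m-t$. If $\nu$ is the $i$th main tooth and $t\geq0$, then (i) multiplies $\gamma_t^\nu$ by a subspace of dimension $\max\{m-t-i,0\}$. These dimensions add up to
$$(g-N)\binom m2+\binom{m+1}{3}.$$
The sum of our two counts is $(g-N)c+\binom m3$, so it remains to show that these last products are independent in $A\otimes(W/A)$.

Expand their first factors in the above basis of $A$. It suffices to show that the $\gamma_t^\nu$ occurring with any one basis element are independent in $W/A$. This space is dual to the space of differentials on the second line with at most simple poles at the $N+1$ main nodes, which is $\HH^0(\PP^1,\mathcal O(N-1))$. On it, any divisor of degree at most $N$ imposes independent conditions.

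The coefficients occurring with $a_{z_j}$ belong to a divisor of degree $2(m-1)$. Consider those occurring with $H_i$. The $i$th tooth contributes at most $2(m-1)$ to the degree, and the $(i+r)$th tooth at most $2(m-r)$ for $1\leq r\leq m-1$. Later teeth contribute nothing. If $i\geq m$, neither do earlier teeth, and the total is at most $(m-1)(m+2)$. If $i\leq m-1$, each earlier tooth contributes $m-i$, and the teeth $i,\ldots,m-1$ are single and contribute at most $m-1$ each. The total is then at most
$$(i-1)(m-i)+(m-i)(m-1)+i(i+1)=m^2-2m+3i.$$
In all cases the degree is less than $N$.
\end{proof}

Let $E(y)$ be the span of the same generators, omitting $a_{z_0}G_m^{z_0}$ and $a_{z_0'}G_m^{z_0'}$. Each omitted space has dimension $m-1+\delta$. When $m$ is even, $E(y)$ still contains
$$a_{z_0}^2-a_{z_0'}^2=(a_{z_0}+a_{z_0'})(a_{z_0}-a_{z_0'}).$$
Therefore
\begin{equation}
\label{count1}
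\dim E(y)\geq(g-N)c+\binom m3-2(m-1)-\delta.
\end{equation}
Moreover, $E(y)$ vanishes on $V_0\otimes V_0$, where $V_0\subset V$ is defined by
$$H_1=\cdots=H_P=0,\qquad a_{z_1}=\cdots=a_{z_{m-3}}=0.$$

\subsection{Collisions on the second line}

Label the nodes $1,\ldots,N$ by their classes in $\Z/N$. Let $y(\sigma)$ follow the comb whose teeth are the leaves
$$z_{m-3},\ldots,z_1,z_0,\quad b,2b,\ldots,Nb,\quad*,\quad z_0',$$
followed by the remaining leaves in any order. Let $Z_2$ be the space of limits of elements of $Z_1(y(\sigma))$ as $\sigma\rightarrow0$. It contains $\overline E:=\lim E(y(\sigma))$, and it contains
$$(\overline F{}_s^\nu+\overline G{}_s^\nu)(\overline F{}_t^\nu+\overline G{}_t^\nu)\qquad\mbox{for }s+t\leq m+1.$$
Choosing first $\sigma$ and then $\tau$ small, we have $\dim Z(x(\tau),y(\sigma))\geq\dim Z_2$.

For $1\leq l,j\leq N$ define functionals on $V_0$ by
$$h_l:=a_*+a_1+\cdots+a_{l-1},\qquad v_{jb}:=-(a_{z_0}+a_b+\cdots+a_{(j-1)b}).$$
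Then $a_l=h_{l+1}-h_l=v_l-v_{l+b}$ for $l\neq N$, and $a_N=-h_N$. The flow equation at $N$ follows from the others. Since $\dim V_0=N+1$, this identifies $V_0$ with the space of flows. Up to sign, the nonzero partial sums of the two combs restrict on $V_0$ to the sequences
\begin{equation}
\label{sequences}
h_1,\ldots,h_N\qquad\mbox{and}\qquad v_b,v_{2b},\ldots,v_{Nb},\ v_N+h_N,\ v_b.
\end{equation}

\begin{lemma}
\label{count2}
The restriction of $Z_2$ to $V_0\otimes V_0$ has dimension at least $Nc-2\binom m3$.
\end{lemma}

\begin{proof}
By~(\ref{band}), the restriction contains the product of any two terms at distance at most $m-1$ in either sequence~(\ref{sequences}). Write $l\equiv jb$ with $1\leq l,j\leq N$. By~(\ref{comb}), it also contains $h_{l-s}v_{l-tb}$ whenever
$$s<l,\quad t<j,\quad s+t\leq m-3,\qquad\mbox{or}\qquad l=N,\quad s+t\leq m-2.$$
We count the products of Lemma~\ref{grid} obtained in this way.

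We get all $N(3+\delta)$ products (A). For $l\neq N$ this is immediate. For $l=N$ we have all products of $h_N$, $v_N$, $v_b$, and $h_1$ lies in their span.

We get $N(m-2)-\binom m2+1$ products (B). We get the same number of products (C), and in addition the $m-3$ products $v_bv_{b-tb}$ with $2\leq t\leq m-2$.

Among the triples $(l,s,t)$ with $s+t\leq m-3$, the conditions $s\geq l$ and $t\geq j$ each hold $\binom{m-1}{3}$ times. There are $m-1$ triples with $l=N$ and $s+t=m-2$. So we get at least
$$N\left(\binom{m-1}{2}-1\right)-2\binom{m-1}{3}+m-1$$
products (D). These numbers add up to $Nc-2\binom m3$.
\end{proof}

The auxiliary pairs were introduced in order to recover the conditions with $t\geq j$.

\begin{lemma}
\label{count3}
The space $Z_2$ contains $\binom{m-1}{3}$ elements that vanish on $V_0\otimes V_0$ and are linearly independent modulo $\overline E$.
\end{lemma}

\begin{proof}
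Consider the triples $(l,s,t)$ with $l\equiv jb$, $s+t\leq m-3$, and $t\geq j$. Lemma~\ref{lattice} gives $l>m>s$. Extend $h_{l-s}$ to $V$ as a partial sum of the first comb. By~(\ref{comb}), $Z_2$ contains
\begin{equation}
\label{extra}
h_{l-s}\,(a_{z_{m-3}}+\cdots+a_{z_{t-j+1}}),
\end{equation}
which vanishes on $V_0\otimes V_0$.

For $1\leq i\leq m-3$ let $e_i\in V$ have residue $1$ at $z_i$, residue $-1$ at $z_i'$, and no others. Let $\omega$ be a flow satisfying~(\ref{forbidden}). We claim that $\overline E$ annihilates $e_i\otimes\omega+\epsilon\,\omega\otimes e_i$.

Delete all auxiliary nodes except $z_i$ and $z_i'$. The remaining points follow the comb $z_i,b,\ldots,Nb,*,z_i'$. For this configuration, Lemma~\ref{tree} shows that $G_m^{z_i}$ and $G_m^{z_i'}$ tend to the spans of the first $m$ and the last $m$ nonzero partial sums. These $2m$ sums are independent, and they vanish on $\omega$ by~(\ref{forbidden}). So $\omega$ is a limit of elements $\omega(\sigma)$ that have residues only at main nodes and are annihilated by $G_m^{z_i}+G_m^{z_i'}$.

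Each generator of $E(y(\sigma))$ either has a factor in the span of $H_1,\ldots,H_P$, which kills both $e_i$ and $\omega(\sigma)$, or lies in $a_\nu G_m^\nu$ with $\nu=z_r$ or $z_r'$, $r\geq1$. In both cases it annihilates $e_i\otimes\omega(\sigma)+\epsilon\,\omega(\sigma)\otimes e_i$. Letting $\sigma\rightarrow0$ proves the claim.

Up to a fixed nonzero constant, the value of~(\ref{extra}) on $e_i\otimes\omega+\epsilon\,\omega\otimes e_i$ is $h_{jb-s}(\omega)$ if $i\geq t-j+1$, and zero otherwise. By Lemma~\ref{avoid}, no nontrivial combination of the elements~(\ref{extra}) vanishes on all of these tensors.
\end{proof}

\begin{thm}
\label{surj}
If $m\geq3$ and $g\geq m^2+11m+2$, then $I_m$ has codimension $(g-1)c$ for a general curve of genus $g$. In particular, $\mu_{m-2}$ is surjective.
\end{thm}

\begin{proof}
The hypothesis implies $g\geq N+3m-5$. By~(\ref{count1}) and Lemmas~\ref{count2} and~\ref{count3},
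\begin{align*}
\dim Z_2&\geq gc-\binom m3+\binom{m-1}{3}-2(m-1)-\delta\\
&=gc-\binom{m-1}{2}-2(m-1)-\delta=(g-1)c.
\end{align*}
By Lemma~\ref{limit}, equality holds in~(\ref{codim}) for a general curve.
\end{proof}

Putting $m=k+2$ in Theorems~\ref{surj} and~\ref{inj} gives the two parts of Theorem~\ref{main}. If $k$ is covered by neither part, then $g<k^2+15k+28<(k+8)(k+7)$, so every $k'\geq k+8$ is covered by the second part. This proves the last assertion of Theorem~\ref{main}.

\begin{question}
Does $\mu_k$ have maximal rank on a general curve for every $g$ and every $k\geq2$? This holds for $k=2$ by~\cite{ccm11}. For $k\geq 3$ our results leave open the range $k^2-k<g<k^2+15k+28$. The case $k=1$ must be excluded, since a general curve of genus $11$ lies on a K3 surface.
\end{question}

\begin{thebibliography}{99}

\bibitem{bm87} A. Beauville and J.-Y. M\'erindol, \emph{Sections hyperplanes des surfaces K3}, Duke Math. J. \textbf{55} (1987).

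\bibitem{ccm11} A. Calabri, C. Ciliberto, and R. Miranda, \emph{The rank of the second Gaussian map for general curves}, Michigan Math. J. \textbf{60} (2011).

\bibitem{chm88} C. Ciliberto, J. Harris, and R. Miranda, \emph{On the surjectivity of the Wahl map}, Duke Math. J. \textbf{57} (1988).

\bibitem{cf10} E. Colombo and P. Frediani, \emph{On the second Gaussian map for curves on a K3 surface}, Nagoya Math. J. \textbf{199} (2010).

\bibitem{cpt01} E. Colombo, G. P. Pirola, and A. Tortora, \emph{Hodge-Gaussian maps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{30} (2001).

\bibitem{hirschowitz85} A. Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. \textbf{50} (1985).

\bibitem{rios24} \'A. D. R\'{\i}os Ortiz, \emph{Higher Gaussian maps on K3 surfaces}, Int. Math. Res. Not. (2024).

\bibitem{voisin92} C. Voisin, \emph{Sur l'application de Wahl des courbes satisfaisant la condition de Brill-Noether-Petri}, Acta Math. \textbf{168} (1992).

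\bibitem{wahl87} J. Wahl, \emph{The Jacobian algebra of a graded Gorenstein singularity}, Duke Math. J. \textbf{55} (1987).

\bibitem{wahl92} J. Wahl, \emph{Introduction to Gaussian maps on an algebraic curve}, in Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179}, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
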